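# Self-distillation is optimal among all rotation-invariant learners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-distilled ridge regression is known to approach the best fixed spectral filter. We prove that in Gaussian linear regression, with an unknown well-conditioned covariance and an arbitrarily aligned signal, it matches every rotation-invariant learner. The competitor may be nonlinear, computationally unbounded, and designed for the true distribution. With one fixed penalty and closed-form data-driven weights, $T$ rounds come within $O(\log^3T/T)$ of this optimum, for $T$ up to order $\sqrt n/\log n$. Both the dependence on $T$ and the resulting regret $\widetilde O(n^{-1/2})$ are optimal up to logarithms. In the proportional limit, the optimal risk is the harmonic mean of an explicit power spectrum of the labels.

## 1. Problem and results

### 1.1 The benchmark

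We observe independent pairs $(x_i,y_i)$, $1\le i\le n$, collected in $(X,y)$, where
$$x_i\sim N(0,\Sigma)\ \text{in }\mathbb R^p,\qquad y_i=x_i^\top\beta+\varepsilon_i,$$
and the noise $\varepsilon_i\sim N(0,\sigma^2)$ is independent of $x_i$. Fix $A\ge2$. Let $\Theta_n$ be the set of $\theta=(\Sigma,\beta,\sigma)$ with
$$p\le An,\qquad A^{-1}I\preceq\Sigma\preceq AI,\qquad \|\beta\|\le A,\qquad A^{-1}\le\sigma\le A .$$

A *learner* is any measurable, possibly randomized, predictor $f(x_0;X,y)$. Its risk is $R(f;\theta)=\mathbb E(y_0-f)^2$, where $(x_0,y_0)$ is a fresh pair. For orthogonal $O$, put $\theta_O=(O\Sigma O^\top,O\beta,\sigma)$, and define
$$R_n^*(\theta)=\inf_f\ \sup_O\ R(f;\theta_O).$$
This is the minimax risk of a statistician who knows $\sigma$, every eigenvalue of $\Sigma$, and the signal strength in every eigenspace. Only the orientation is hidden.

A learner is *rotation-invariant* if the law of its output is unchanged when all of $x_0,\dots,x_n$ are multiplied by the same orthogonal matrix. Its risk is then constant in $O$, and hence at least $R_n^*(\theta)$. Conversely, a preliminary Haar rotation makes any learner invariant. So $R_n^*(\theta)$ is exactly the infimum of the risk at $\theta$ over invariant learners.

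Invariant learners include principal component regression, partial least squares, and kernel methods with radial or dot-product kernels. They also include fully connected networks with a Gaussian-initialized first layer trained by stochastic gradient descent [8], and any ensemble or distillation of these.

### 1.2 Previous results

Dang, Patil and Rinaldo [1] proved that one optimally mixed round of self-distillation improves a ridge teacher at every nonstationary penalty, and computed its limiting risk. Pareek, Du and Oh [2] studied repeated rounds under fixed design.

The strongest optimality results compare with fixed spectral filters, that is, estimators $h(X^\top X/n)X^\top y/n$ with deterministic $h$.

- Lecoiu, Mukherjee and Sur [3] showed that $s$ rounds attain the best filter when $\Sigma$ has $s$ spikes. For general covariance, they showed that self-distillation approaches the best continuous filter and can be tuned from data.
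- Lu, Goodhill and Hu [4] reach the best filter by leave-one-out Krylov fitting, at a polynomial rate when that filter is analytic.
- Stark, Köstenberger and Dörnemann [5] obtained the limiting risk of continuous filters and determined when ridge is best among them.

Optimality against arbitrary estimators is known when there is no alignment to exploit. Ridge is asymptotically minimax for $\Sigma=I$ [6], and it is Bayes under an isotropic Gaussian prior on $\beta$, with risk computed in [7]. Lower bounds for invariant learners [8, 9] separate them from methods that exploit sparsity. To my knowledge, $R_n^*$ has not been determined for general $(\Sigma,\beta)$, and no procedure was known to attain it. Our benchmark is in the spirit of competitive distribution estimation [10].

### 1.3 The estimator

Fix any $\lambda>0$ and put $S=X^\top X/n$. The ridge teacher and its successive pure distillations are
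$$\beta^{(0)}=(S+\lambda)^{-1}X^\top y/n,\qquad \beta^{(t)}=(S+\lambda)^{-1}S\beta^{(t-1)}.$$
A *$T$-round self-distilled estimator* is a combination $\sum_{t=0}^T\alpha_t\beta^{(t)}$ with $\sum_t\alpha_t=1$. It is the ridge fit to the mixed labels $\alpha_0y+\sum_{t\ge1}\alpha_tX\beta^{(t-1)}$. For $T=1$ this is the estimator of [1]. The recursion of [2, 3], with mixing weights $\xi_t$ and common penalty $\lambda$, gives $\alpha_t+\dots+\alpha_T=\xi_T\cdots\xi_{T-t+1}$. It therefore parametrizes a dense subset of this family.

We choose the weights using $m$ spectral windows. Let $K(t)\propto(\sin(mt/2)/\sin(t/2))^4$ be the Jackson kernel, normalized to have integral one over a period. Put $\vartheta(s)=2\arctan(s/\sqrt\lambda)$ and
$$w_j(s)=\int_{(j-1)\pi/m}^{j\pi/m}\big[K(\vartheta(s)-t)+K(\vartheta(s)+t)\big]\,dt,\qquad 1\le j\le m .$$
Each $w_j$ is a polynomial of degree at most $2m-2$ in $s^2/(s^2+\lambda)$.

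Let $D=(XX^\top/n)^{1/2}$ have eigenvalues $s_1,\dots,s_n$. With $\tau=n/m^2$, set
$$N_j=\operatorname{tr}w_j(D),\qquad Y_j=y^\top w_j(D)y+\tau,\qquad c_j=N_j/Y_j,\qquad \chi=\sum_jc_jw_j,$$
$$F=\operatorname{tr}\chi(D)=\sum_j\frac{N_j^2}{Y_j},\qquad \widehat R=\frac nF,\qquad \varphi(s)=\frac1n\sum_{k=1}^n\frac{\chi(s)-\chi(s_k)}{s^2-s_k^2}.$$
The estimator is
$$\widehat\beta=-\widehat R\,X^\top\varphi(D)y/n+\widehat R\,\chi(\infty)\,\beta^{(2m)}. \tag{1}$$

The function $(s^2+\lambda)\varphi(s)$ is a polynomial of degree at most $2m-3$ in $s^2/(s^2+\lambda)$, with value $\chi(\infty)-F/n$ at $s=\infty$. So the first term of (1) is a combination of $\beta^{(0)},\dots,\beta^{(2m-3)}$ with total weight $1-\widehat R\chi(\infty)$. Thus $\widehat\beta$ is a $2m$-round self-distilled estimator. It uses no knowledge of $\theta$ or $A$.

### 1.4 Main theorems

**Theorem 1 (optimality).** There is $C=C(A,\lambda)$ such that, for every $\theta\in\Theta_n$ and $2\le m\le\sqrt n/\log n$,
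$$\mathbb E\widehat R-C\frac{\log^3m}{m}\ \le\ R_n^*(\theta)\ \le\ R(\widehat\beta;\theta)\ \le\ \mathbb E\widehat R+\frac Cm .$$
In particular, $m=\lfloor\sqrt n/\log n\rfloor$ gives
$$\sup_{\theta\in\Theta_n}\big[R(\widehat\beta;\theta)-R_n^*(\theta)\big]\le C\frac{\log^4n}{\sqrt n}.$$

For the next result, let $\sigma$ be fixed and $p/n\to\gamma\in(0,\infty)$, with $\theta\in\Theta_n$. If $(t_k,v_k)$ are the eigenpairs of $\Sigma$, assume the weak convergences
$$p^{-1}\sum_k\delta_{t_k}\to\nu,\qquad \sum_k\langle\beta,v_k\rangle^2\delta_{t_k}\to\nu_\beta .$$
Let $\rho$ be the limiting spectral law of $XX^\top/n$. Its Stieltjes transform $\mathfrak m$ solves
$$z=-\frac1{\mathfrak m}+\gamma\int\frac{t}{1+t\mathfrak m}\,d\nu(t)$$
and extends continuously to $(0,\infty)$ from the upper half-plane [14].

**Theorem 2 (the optimal risk).** Define $P$, $\rho$-almost everywhere, by
$$P(0)=\sigma^2,\qquad P(x)=\sigma^2+\int\frac{t\,d\nu_\beta(t)}{|1+t\mathfrak m(x)|^2}\quad(x>0).$$
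Then
$$R_n^*(\theta)\longrightarrow\Big(\int\frac{d\rho(x)}{P(x)}\Big)^{-1}.$$

Here $P(x)$ is the label energy per Gram eigenvector at eigenvalue $x$. The formula parallels Kolmogorov's formula for the interpolation error of a stationary process.

**Theorem 3 (sharpness).** There is an absolute $c>0$ such that the following hold for all large $n$.

(a) For every learner $f$, some $\theta\in\Theta_n$ has $R(f;\theta)-R_n^*(\theta)\ge c/(\sqrt n\log n)$.

(b) For $2\le T\le c\sqrt n/\log n$, there is $\theta\in\Theta_n$ at which every $T$-round self-distilled estimator has risk at least $R_n^*(\theta)+c/(T\log^2T)$. This holds even if the weights, and a separate positive penalty for each round, are chosen using both the data and $\theta$.

The theorems concern Gaussian data and in-distribution risk. Theorem 3 is a worst-case statement, and its hard instances have $p=o(n)$.

The main difficulty is the first inequality of Theorem 1. Under a Haar prior on $O$, the posterior is a spherical integral of extensive rank, and we never evaluate it. Symmetry and Jensen's inequality force the posterior mean of a precision matrix to be nearly a monotone function of $S$. A commutator identity then shows that the posterior mean of the noise is nearly parallel to $y$ within each spectral window.

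## 2. Preliminaries

In Sections 2–4, constants in $\lesssim$ and $\asymp$ depend only on $A$ and $\lambda$, and we may assume $n$ is large. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$, uniformly in $\theta$ and $m$.

We have $Y_j\ge\tau\ge\log^2n$, and Cauchy–Schwarz gives $\widehat R\le\|y\|^2/n+1$. The statistics below and their gradients are therefore bounded by fixed polynomials in $n$ and the norm of the data. Exceptional events contribute $O(n^{-k})$ to their expectations, and we absorb these contributions without comment.

We write $\psi[s,t]$ and $\psi[s,s',t]$ for divided differences, and abbreviate $w_j(D)$ to $w_j$ in matrix expressions. Put
$$\kappa(x)=\min(m,1/|x|),\qquad d_j(s)=1+|m\vartheta(|s|)-j\pi| .$$
With $D^\dagger$ the pseudoinverse, $V=D^\dagger X/\sqrt n$ is a partial isometry satisfying $X=\sqrt nDV$ and $VS=D^2V$.

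**Lemma 4 (windows).**

(i) $\sum_jw_j=1$ and $w_j\asymp d_j^{-4}$.

(ii) If $d_j(s)\le d_j(t)$, then $|w_j[s,t]|\lesssim m\,d_j(s)^{-3}d_j(t)^{-1}$.

(iii) If $\psi=\sum_j a_jw_j$ with $|a_j|\lesssim1$, then $\psi$ is analytic and $O(1)$ on a strip $|\operatorname{Im}s|\le c/m$. On the real line, $|\psi'|\lesssim m$, $|\psi''|\lesssim m^2$, and $\psi$ has total variation $O(m)$. Moreover, $\sum_j|w_j[s,t]|\lesssim\kappa(s-t)$.

*Proof.* The windows sum to the integral of $K$ over a period. On $[-\pi,\pi]$,
$$K(t)\asymp m^{-3}t^{-4}\sin^4(mt/2)\lesssim m(1+m|t|)^{-4}.$$
The average of $\sin^4(mt/2)$ over any interval of length $\pi/m$ is bounded below. This proves (i).

The derivative of $w_j$ in $\vartheta$ is a signed sum of four values of $K$, so it is $O(md_j^{-4})$. If $m|\vartheta(|s|)-\vartheta(|t|)|\le d_j(t)/2$, this gives (ii). Otherwise, use $|w_j(s)-w_j(t)|\lesssim d_j(s)^{-4}$ and the fact that $\vartheta$ is Lipschitz.

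In (iii), $\psi$ is a bounded trigonometric polynomial in $\vartheta$ of degree less than $2m$. Bernstein's inequalities give the first claims. For the last, take $a_j=\operatorname{sign}w_j[s,t]$. ∎

**Lemma 5 (concentration).** Suppose the data have $n$ or $n+1$ rows, with all normalizations unchanged. Then w.o.p. $\|D\|\lesssim1$, $\|y\|^2\lesssim n$, and
$$N_j+\varepsilon^\top w_j\varepsilon\lesssim Y_j\ \text{ for all }j,\qquad \sum_j\frac{(\varepsilon^\top w_jy/\sigma^2)^2}{Y_j}\le F+C\frac nm. \tag{2}$$
In particular, $c_j\lesssim1$ and $F\asymp n$.

*Proof.* The two norm bounds are standard. Condition on $X$, and put
$$L=\log^{3/2}n,\qquad \bar Y_j=\sigma^2N_j+(X\beta)^\top w_jX\beta+\tau,\qquad \Delta_j=\varepsilon^\top w_jy/\sigma^2-N_j .$$
We have $0\preceq w_j\preceq I$ and $L=o(\tau)$. By the Hanson–Wright inequality and Gaussian tails, w.o.p.
$$|Y_j-\bar Y_j|+|\Delta_j|+|\varepsilon^\top w_j\varepsilon-\sigma^2N_j|\lesssim(L\bar Y_j)^{1/2}.$$
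Thus $Y_j\asymp\bar Y_j$, which proves the first part of (2).

The numbers $\bar c_j=N_j/\bar Y_j$ are bounded and $X$-measurable, and $|c_j-\bar c_j|\lesssim(L/\bar Y_j)^{1/2}$. The same tail bounds, applied to $\sum_j\bar c_jw_j$, give $|\sum_j\bar c_j\Delta_j|\lesssim\sqrt{Ln}$ w.o.p. The sum in (2) is therefore
$$F+2\sum_jc_j\Delta_j+\sum_j\Delta_j^2/Y_j\le F+C(\sqrt{Ln}+mL)\le F+Cn/m. \qquad∎$$

## 3. The lower bound for all learners

Draw $O$ from Haar measure, and then draw observations indexed $0,\dots,n$ from $\theta_O$. In Sections 3.1–3.3, all statistics use these $n+1$ rows, still normalized by $n$. Put $b=X^\top y/n$ and
$$M=\mathbb E[O(\sigma^2\Sigma^{-1}+\beta\beta^\top)O^\top\mid X,y],\qquad \bar\beta=\mathbb E[O\beta\mid X,y],$$
$$e=\sigma^{-2}\,\mathbb E[\varepsilon\mid X,y]=\sigma^{-2}(y-X\bar\beta).$$
Both $\|M\|$ and $\|\bar\beta\|$ are $O(1)$.

### 3.1 Two consequences of symmetry

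**Lemma 6.** For every dataset,
$$MS-SM=\bar\beta b^\top-b\bar\beta^\top, \tag{3}$$
$$\langle Mv,Sv\rangle\le\langle Mv,v\rangle\langle Sv,v\rangle\quad\text{for every unit }v\perp b. \tag{4}$$

*Proof.* Up to terms depending on neither $X$ nor $O$, the log-likelihood is
$$\ell_O(X,y)=-\frac n{2\sigma^2}\Big[\operatorname{tr}\big(O(\sigma^2\Sigma^{-1}+\beta\beta^\top)O^\top S\big)-2(O\beta)^\top b\Big].$$
The marginal density is invariant under $X\mapsto XU$ for orthogonal $U$. Hence the posterior mean of $\exp(\ell_O(XU,y)-\ell_O(X,y))$ equals one. By Jensen's inequality,
$$U\mapsto\operatorname{tr}(MU^\top SU)-2\bar\beta^\top U^\top b$$
has a global minimum at $U=I$. The first-order condition says that $MS-\bar\beta b^\top$ is symmetric, which is (3). Comparison with $U=I-2vv^\top$ gives (4). ∎

### 3.2 A deterministic oscillation bound

For an interval $I$, let $\mathcal E_I$ be the spectral subspace of $S^{1/2}$ on $I$, and let $M_I$ be the compression of $M$ to it. Put $o_I=\lambda_{\max}(M_I)-\lambda_{\min}(M_I)$, with $o_I=0$ if $\mathcal E_I=\{0\}$. A *grid of mesh $\eta$* is a partition of $\mathbb R$ into half-open intervals of length $\eta$.

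**Lemma 7.** Suppose $\|S\|,\|M\|\lesssim1$ and (4) holds. Then every grid $\mathcal G$ of mesh $\eta$ satisfies
$$\Omega(\mathcal G):=\sum_{I\in\mathcal G}o_I\lesssim\log^2(2+1/\eta).$$

*Proof.* When $\mathcal E_I\cap b^\perp\ne\{0\}$, let $l_I\le u_I$ be the extreme eigenvalues of $M$ compressed to this space. Sums involving $l_I,u_I$ omit the other cells. Fix an integer $q\ge2$.

*Separated cells.* Suppose $J$ lies $g\ge q$ cells to the right of $I$. Choose unit vectors $v_1\in\mathcal E_I\cap b^\perp$ and $v_2\in\mathcal E_J\cap b^\perp$ attaining $l_I$ and $u_J$. Put $k_i=\langle Sv_i,v_i\rangle$. Apply (4) to $(v_1\pm v_2)/\sqrt2$ and add the two inequalities. This gives
$$\tfrac12(k_2-k_1)(u_J-l_I)\le\sum_{i=1}^2|\langle Mv_i,(S-k_i)v_i\rangle| .$$
The vector $(S-k_1)v_1$ lies in $\mathcal E_I$ and is orthogonal to $v_1$. So the first summand is at most $o_I\|(S-k_1)v_1\|$, and similarly for the second.

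Let $x>0$ be the right endpoint of $I$. Then
$$k_2-k_1\ge(g-1)\eta\,(2x+(g-1)\eta),\qquad \|(S-k_i)v_i\|\le\eta\,(2x+(2g-1)\eta).$$
Consequently
$$u_J-l_I\le\frac{12}{q}(o_I+o_J).$$
Apply this to successive cells within each residue class modulo $q$. Write $u_J-l_J=(u_J-l_I)+(l_I-l_J)$ and telescope. We obtain
$$\sum_{I\in\mathcal G}(u_I-l_I)\le2q\|M\|+\frac{24}q\,\Omega(\mathcal G). \tag{5}$$

*Halving a cell.* Let $J=I\cup I'$, with both spectral subspaces nonzero. Ky Fan's inequality and Cauchy interlacing give
$$\lambda_{\max}(M_I)+\lambda_{\max}(M_{I'})\le\lambda_1(M_J)+\lambda_2(M_J)\le\lambda_{\max}(M_J)+u_J,$$
where $\lambda_1,\lambda_2$ are the two largest eigenvalues. Applying the same argument to $-M$ and adding gives $o_I+o_{I'}\le o_J+u_J-l_J$. If one subspace is zero, then $o_I+o_{I'}=o_J$. By (5), the halved grid $\mathcal G'$ satisfies
$$\Omega(\mathcal G')\le(1+24/q)\,\Omega(\mathcal G)+2q\|M\| .$$

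Choose $2\le q\lesssim\log(2+1/\eta)$ with $2^q\eta>\|S\|^{1/2}$. The given grid arises by $q$ halvings from a grid with at most two occupied cells. Hence $\Omega(\mathcal G)\le e^{24}(4+2q^2)\|M\|$. ∎

### 3.3 The posterior mean of the noise

**Proposition 8.** W.o.p., $\|e\|^2\le F+C(n/m)\log^3m$.

*Proof.* Work on the event $\|D\|\lesssim1$, $\|y\|^2\lesssim n$. Let $B=ey^\top-ye^\top$, and let $P_I$ be the spectral projector of $D$ on $I$.

*Step 1: intervals.* Put $\widetilde M=VMV^\top$ and $\widetilde\beta=V\bar\beta$. Since $Vb=Dy/\sqrt n$, identity (3) gives
$$[\widetilde M,D^2]=(\widetilde\beta y^\top D-Dy\widetilde\beta^\top)/\sqrt n,$$
where brackets denote the commutator. Together with $X\bar\beta=\sqrt nD\widetilde\beta$, this yields
$$-\sigma^2B=n[\widetilde M,D^2]+\sqrt n\,[D,\widetilde\beta y^\top+y\widetilde\beta^\top].$$
If $0\notin I$, the compression of $\widetilde M$ to the range of $P_I$ is unitarily equivalent to $M_I$. We may subtract scalars inside the commutators. For $I$ of length $\eta$, this gives
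$$\|P_IBP_I\|\lesssim n\eta\,o_I+\sqrt n\,\eta\,\|P_I\widetilde\beta\|\,\|P_Iy\|.$$
For the cell containing $0$, replace $o_I$ by $2\|M\|$. By Lemma 7 and Cauchy–Schwarz, every grid of mesh $\eta$ satisfies
$$\sum_I\|P_IBP_I\|\lesssim n\eta\log^2(2+1/\eta). \tag{6}$$

*Step 2: windows.* Let $\omega_j=\|w_j^{1/2}Bw_j^{1/2}\|$. For $0\le\ell\le\lceil\log_2(1+\pi m)\rceil$, put
$$I_{j\ell}=\{s\in[0,\|D\|]:d_j(s)\le2^\ell\}.$$
Split the spectrum into the successive differences of these nested intervals. On the $\ell$th piece, $w_j^{1/2}\lesssim4^{-\ell}$. Therefore
$$\omega_j\lesssim\sum_\ell4^{-\ell}\|P_{I_{j\ell}}BP_{I_{j\ell}}\|.$$
Since $\vartheta$ is bi-Lipschitz on $[0,\|D\|]$, each $I_{j\ell}$ has length $O(2^\ell/m)$. For fixed $\ell$, each of these intervals lies in a cell of one of two staggered grids of mesh $C2^\ell/m$. Each cell contains $O(2^\ell)$ of the nonempty intervals. So (6) gives
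$$\sum_j\omega_j\lesssim\sum_\ell4^{-\ell}\,2^\ell\,\frac{n2^\ell}m\log^2m\lesssim\frac nm\log^3m. \tag{7}$$

*Step 3: the norm of $e$.* Each inequality in (2) has the form $\Phi(\varepsilon;X,y)\le0$, with $\Phi$ convex in $\varepsilon$. By Jensen's inequality,
$$\Phi(\sigma^2e;X,y)\le\mathbb E[\max(\Phi,0)\mid X,y].$$
The right side has mean $O(n^{-k})$ for every $k$, so it is at most one w.o.p. Thus (2) also holds w.o.p. with $\sigma^2e$ in place of $\varepsilon$.

Let $E_j=e^\top w_je$, so that $E_j\lesssim Y_j$. The operator norm identity $\|uv^\top-vu^\top\|^2=\|u\|^2\|v\|^2-\langle u,v\rangle^2$ gives
$$E_j=\frac{(e^\top w_jy)^2}{Y_j}+\frac{\omega_j^2+\tau E_j}{Y_j}.$$
Since $\omega_j\le(E_jY_j)^{1/2}\lesssim Y_j$, the last fraction is $O(\omega_j+\tau)$. Sum over $j$, using $\sum_jE_j=\|e\|^2$, (2), (7) and $m\tau=n/m$. ∎

### 3.4 From denoising to prediction

From now on, a subscript $+$ marks statistics of all $n+1$ rows. Unmarked statistics use only the training rows.

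**Lemma 9.** $\mathbb E|F_+-F|\lesssim m$.

*Proof.* We have
$$F=\max_{c\in\mathbb R^m}\sum_j(2c_jN_j-c_j^2Y_j),$$
and likewise for $F_+$. Both maximizers have bounded coordinates w.o.p. It suffices to compare the two objectives uniformly over such $c$.

The trace terms differ by $O(m)$, by eigenvalue interlacing and the total variation bound of Lemma 4.

For the quadratic terms, let $\psi=\sum_jc_j^2w_j$ and $G=(D^2-\zeta^2)^{-1}$. The Schur complement formula gives
$$y_+^\top G_+y_+-y^\top Gy=(G_+y_+)_0\,r(\zeta),\qquad r(\zeta)=y_0-x_0^\top X^\top Gy/n .$$
Choose $C_1$ so that $\|D\|\le\|D_+\|\le C_1-1$ w.o.p. Integrate over the rectangle with vertices $\pm C_1\pm ic/m$ from Lemma 4(iii). Since $\psi$ is even, $\psi(D)=-\frac1{2\pi i}\oint\psi(\zeta)\,\zeta G\,d\zeta$. Hence the quadratic terms differ by at most
$$C\oint|\zeta(G_+y_+)_0|\,|r(\zeta)|\,|d\zeta| . \tag{8}$$

Both $|\zeta|/|s^2-\zeta^2|$ and $s/|s^2-\zeta^2|$ are at most $|s-\zeta|^{-1}+|s+\zeta|^{-1}$. For $0\le s\le C_1-1$, the square of this bound has contour integral $O(m)$. Exchangeability of the rows therefore gives
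$$\mathbb E\,\mathbf 1_{\|D_+\|\le C_1-1}\oint|\zeta(G_+y_+)_0|^2|d\zeta|\lesssim m\,\frac{\mathbb E\|y_+\|^2}{n+1}\lesssim m .$$
Given $O$ and the training rows, $r(\zeta)$ has second moment $O(1+\|DGy\|^2/n)$. So also
$$\mathbb E\,\mathbf 1_{\|D\|\le C_1-1}\oint|r(\zeta)|^2|d\zeta|\lesssim m .$$
Apply Cauchy–Schwarz to (8). ∎

**Proof of the first inequality of Theorem 1.** Let $f$ be any learner with finite Bayes risk. The noise $\varepsilon_0$ is independent of $O$, $x_0$, the training data and the learner's randomness. Hence
$$\mathbb E[(y_0-f)\widehat Re_0]=\sigma^{-2}\,\mathbb E[(y_0-f)\widehat R\varepsilon_0]=\mathbb E\widehat R .$$
Expanding $\mathbb E(y_0-f-\widehat Re_0)^2\ge0$, as in the Cramér–Rao inequality, gives
$$\mathbb E(y_0-f)^2\ge2\,\mathbb E\widehat R-\mathbb E[\widehat R^2e_0^2].$$

The variable $e_0$ is a conditional mean of a Gaussian, so it is sub-Gaussian and $e_0^2\le\log^2n$ w.o.p. By Lemmas 5 and 9, replacing $\widehat R$ by $\widehat R_+$ in the last term costs $O(m\log^2n/n)=O(1/m)$. Exchangeability, Proposition 8 and Lemma 9 now give
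$$\mathbb E[\widehat R_+^2e_0^2]=\frac{\mathbb E[\widehat R_+^2\|e\|^2]}{n+1}\le\mathbb E\widehat R+C\frac{\log^3m}m .$$
The law of $\widehat R$ does not depend on $O$, and the maximum risk is at least the Bayes risk. ∎

## 4. Self-distillation attains the bound

The middle inequality of Theorem 1 holds because the predictor $x_0^\top\widehat\beta$ is rotation-invariant. To prove the last, put
$$u=X^\top\varphi(D)y/n,\qquad a=(\widehat Ru,\,1)\in\mathbb R^{p+1},\qquad v=\widehat R\,\chi(D)y\in\mathbb R^n .$$
Let $z_i=(x_i,y_i)\sim N(0,\Gamma)$, where $\|\Gamma\|\lesssim1$. The first term of (1) has risk $\mathbb E\,a^\top\Gamma a$. Since $\chi^2\le\sum_jc_j^2w_j$,
$$\|v\|^2\le\widehat R^2F=n\widehat R. \tag{9}$$
We will show that $na$ is nearly $\sum_i\nabla_{z_i}v_i$, and then integrate by parts.

### 4.1 Counting eigenvalues

Let
$$H=n^{-1/2}\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}.$$

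**Lemma 10.** W.o.p., every nonzero eigenvalue $s$ of $H$ satisfies
$$\frac1n\sum_t\kappa(s-t)\lesssim\log m,\qquad \frac1n\sum_t\kappa(s-t)^2\lesssim m, \tag{10}$$
where $t$ runs over the eigenvalues of $H$ with multiplicity. The same holds for $s=0$ if $t$ runs over the nonzero eigenvalues.

*Proof.* We adapt an argument of Erdős, Schlein and Yau [12]. Fix $s\ge0$, and put $\eta=1/m$, $\zeta=s+i\eta$ and $G=(H-\zeta)^{-1}$. Let $\mathcal N$ count the nonzero singular values of $X/\sqrt n$ in $[s-\eta,s+\eta]$. Then
$$\sum_{i\le n}\operatorname{Im}G_{ii}\ge\mathcal N/(4\eta).$$
With $S_i=S-x_ix_i^\top/n$, the Schur formula reads
$$1/G_{ii}=-\zeta-x_i^\top\zeta(S_i-\zeta^2)^{-1}x_i/n .$$
Taking imaginary parts gives $|G_{ii}|\le4n\eta/\|Q_ix_i\|^2$, where $Q_i$ is the spectral projector of $S_i^{1/2}$ on $[s-\eta,s+\eta]$.

This projector is independent of $x_i$, and has rank at least $\mathcal N-1$ by interlacing. W.o.p., either its rank is below $\sqrt n$, or $\|Q_ix_i\|^2\gtrsim\operatorname{rank}Q_i$. So either $\mathcal N\le2n\eta$, or $\mathcal N/\eta\lesssim n^2\eta/\mathcal N$. In both cases $\mathcal N\lesssim n\eta$. By a union bound, w.o.p. every interval of length $r\ge1/m$ contains $O(nr)$ nonzero eigenvalues.

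Almost surely there are $|n-p|$ zero eigenvalues. The smallest singular value of a standard Gaussian $n\times p$ matrix is at least $|\sqrt n-\sqrt p|-t$, except with probability $e^{-t^2/2}$ [13]. Take $t=\log n$. If a nonzero eigenvalue of $H$ lies within $r\ge1/m$ of zero, it follows that $|n-p|\lesssim nr$. Summation over dyadic distances proves (10). ∎

### 4.2 Derivative estimates

Here $\nabla$ differentiates with respect to all entries of $(X,y)$, and gradients carry the Frobenius norm.

**Lemma 11.** W.o.p.,
$$\Big\|\sum_i\nabla_{z_i}v_i-na\Big\|\lesssim m\log m,\qquad \|a\|\lesssim\log m,\qquad \|\nabla a\|^2\lesssim m\log^2m .$$

*Proof.* Work on the events of Lemmas 5 and 10. Let $\tilde y_k$ be the coordinates of $y$ in an eigenbasis of $D$. For a fixed smooth even $\psi$, the divided-difference formula for derivatives of matrix functions gives
$$\nabla_X\operatorname{tr}\psi(D)=\frac{\psi'(D)V}{\sqrt n},\qquad \nabla_X\,y^\top\psi(D)y=\frac{\Lambda V}{\sqrt n},\qquad \Lambda_{kl}=\frac{2s_l}{s_k+s_l}\,\psi[s_k,s_l]\,\tilde y_k\tilde y_l . \tag{11}$$
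Here $\Lambda_{kl}=0$ if $s_k=s_l=0$. Also $\nabla_y\,y^\top\psi(D)y=2\psi(D)y$.

*Step 1: the scalar statistics.* Lemma 4 gives $\|\nabla N_j\|^2\lesssim m^2N_j/n\lesssim Y_j$ and $\|\nabla_yY_j\|^2\le4Y_j$. Since $d^{-2}\le md^{-4}+1/m$, it also gives
$$w_j[s,t]^2\lesssim m^2w_j(s)\big(mw_j(t)+1/m\big)\quad\text{when }d_j(s)\le d_j(t).$$
By (11) and $n/m=m\tau\le mY_j$,
$$\|\nabla_XY_j\|^2\lesssim\frac{m^2}nY_j\Big(mY_j+\frac nm\Big)\lesssim mY_j^2 .$$
Next,
$$\nabla c_j=(\nabla N_j-c_j\nabla Y_j)/Y_j,\qquad \nabla F=\sum_j(2c_j\nabla N_j-c_j^2\nabla Y_j).$$
Applying (11) to $\sum_j c_jw_j$ and $\sum_j c_j^2w_j$ shows that $\|\nabla F\|\lesssim m\sqrt n$. Hence
$$\|\nabla c_j\|\lesssim\sqrt m,\qquad \|\nabla\widehat R\|\lesssim m/\sqrt n . \tag{12}$$

*Step 2: the divergence.* First hold the $c_j$ fixed. Moving $x_i$ in direction $h$ changes $D^2$ at rate $(\mathbf e_i(Xh)^\top+Xh\,\mathbf e_i^\top)/n$, where $\mathbf e_i$ is the $i$th coordinate vector. Apply the divided-difference formula and sum over $i$. With $\dot\chi(s)=\chi'(s)/(2s)$, this gives
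$$\sum_i\nabla_{z_i}(\chi(D)y)_i=\big(nu+X^\top\dot\chi(D)y/n,\ F\big).$$
We have $\widehat R\,(nu,F)=na$, and $\|X^\top\dot\chi(D)y\|/n\lesssim m$.

Differentiating the factor $\widehat R$ in $v$ contributes at most $\|\nabla\widehat R\|\,\|\chi(D)y\|\lesssim m$.

Differentiating the $c_j$ contributes $\widehat R\sum_j(\nabla c_j)^\top w_jy$. The last coordinate of this sum is $-2\sum_jc_j\|w_jy\|^2/Y_j=O(m)$. By (11), its first $p$ coordinates equal $V^\top\varrho/\sqrt n$ for a vector $\varrho$ satisfying
$$|\varrho_l|\lesssim|\tilde y_l|\sum_j\sup_t|w_j[t,s_l]|\lesssim|\tilde y_l|\sum_j\frac m{d_j(s_l)}\lesssim|\tilde y_l|\,m\log m .$$
Here we used $\sum_kw_j(s_k)\tilde y_k^2\le Y_j$ and Lemma 4(ii). This proves the first claim.

*Step 3: the vector $u$.* Define the odd function
$$g(s)=s\varphi(s)=\frac1{2n}\sum_k\big(\chi[s,s_k]+\chi[s,-s_k]\big).$$
Then $(0,u)=n^{-1/2}g(H)(y,0)$. Lemma 4(iii) implies
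$$|\chi[s,t]|\lesssim\kappa(s-t),\qquad |\chi[s,s',t]|\lesssim m\,\kappa(s-t).$$
By (10) and $g(0)=0$, we have $|g|\lesssim\log m$ on the spectrum of $H$. Thus $\|a\|\lesssim\log m$.

If $s,s'$ are eigenvalues, not both zero, (10) also gives $|g[s,s']|\lesssim m\log m$. Combining this with the bound on $|g|$,
$$|g[s,s']|\lesssim\kappa(s-s')\log m. \tag{13}$$

First differentiate $u$ with $g$ held fixed. The derivative in $y$ has squared norm at most $\|g(H)\|_F^2/n\lesssim\log^2m$.

For the derivative in $X$, note that $X$ has full rank almost surely. So $\ker H$ lies in one of the two summands of $\mathbb R^n\oplus\mathbb R^p$, and a variation of $H$ has zero compression to it. Let $t_k$ be the eigenvalues of $H$, and let $\bar y_k$ be the corresponding coordinates of $(y,0)$. By (10) and (13), the derivative in $X$ has squared norm at most
$$\frac2{n^2}\sum_{(t_k,t_l)\ne(0,0)}g[t_k,t_l]^2\,\bar y_l^2\lesssim m\log^2m .$$

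It remains to account for the dependence of $g$ on the data. Its contribution has squared norm at most $n^{-1}\sum_l\bar y_l^2\|(\nabla g)(t_l)\|^2$, where the argument of $g$ is held fixed under $\nabla$. At zero this gradient vanishes. At a nonzero eigenvalue $s$, there are two terms.

- With the $c_j$ fixed, $g(s)$ is $n^{-1}$ times the trace of an even function of $D$ whose derivative is $O(m^2)$. By (11), its gradient is $O(m^2/n)=O(1)$.
- By (12), Lemma 4(iii) and (10), varying the $c_j$ contributes at most
$$\max_j\|\nabla c_j\|\cdot\frac1{2n}\sum_{k,\pm}\sum_j|w_j[s,\pm s_k]|\lesssim\sqrt m\log m .$$

Therefore $\|\nabla u\|^2\lesssim m\log^2m$. With (12), this proves the last claim. ∎

### 4.3 Proof of the last inequality of Theorem 1

Put $\delta_i=z_i^\top a-\operatorname{tr}(\Gamma\nabla_{z_i}a)$. Gaussian integration by parts, applied once and then twice (see [11]), gives
$$\mathbb E[v_i\delta_i]=\mathbb E[a^\top\Gamma\nabla_{z_i}v_i],\qquad \mathbb E\delta_i^2\le\mathbb E\,a^\top\Gamma a+\|\Gamma\|^2\,\mathbb E\|\nabla_{z_i}a\|^2 .$$
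Sum the inequalities $2v_i\delta_i\le v_i^2+\delta_i^2$, and use (9) and Lemma 11:
$$2n\,\mathbb E\,a^\top\Gamma a-Cm\log^2m\ \le\ n\,\mathbb E\widehat R+n\,\mathbb E\,a^\top\Gamma a+Cm\log^2m .$$
Since $m^2\log^2m\le n$, we get $\mathbb E\,a^\top\Gamma a\le\mathbb E\widehat R+C/m$.

Finally, $\|(S+\lambda)^{-1}S\|\le1-c$ w.o.p. So the second term of (1) has norm $O(e^{-cm})$ w.o.p., and it changes the risk by $O(1/m)$. ∎

## 5. Proof of Theorem 2

Let $\mu_n=n^{-1}\sum_k\tilde y_k^2\delta_{s_k^2}$. Concentration in $\varepsilon$ shows that, for $\operatorname{Im}z>0$, its Stieltjes transform is
$$\sigma^2n^{-1}\operatorname{tr}(D^2-z)^{-1}+\beta^\top\big(I+z(S-z)^{-1}\big)\beta+o_P(1).$$
The deterministic equivalent of [15] states that, for bounded deterministic $\beta$,
$$\beta^\top\big[z(S-z)^{-1}+(I+\mathfrak m(z)\Sigma)^{-1}\big]\beta\to0 .$$
Thus $\mu_n$ converges weakly in probability to a compactly supported positive measure $\mu$ with Stieltjes transform
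$$\sigma^2\mathfrak m+\int\frac{t\mathfrak m}{1+t\mathfrak m}\,d\nu_\beta(t).$$

The measure $\mu-\sigma^2\rho$ is the limit of the analogous measures built from $X\beta$. It is therefore positive, and has mass at most $A^2x$ on $[0,x)$. In particular, it has no atom at zero.

On $(0,\infty)$, $\rho$ has density $\operatorname{Im}\mathfrak m/\pi$ [14]. Where this density is positive, Stieltjes inversion shows that $\mu$ has density $P\operatorname{Im}\mathfrak m/\pi$. Hence $h=d\rho/d\mu$ is bounded, equals $1/P$ $\rho$-almost everywhere, and satisfies
$$\int h^2\,d\mu=\int\frac{d\rho}P .$$

Regard $w_j$ as a function of $s^2$. For fixed $m$, in probability,
$$\frac Fn\to\Phi_m:=\sum_j\frac{(\int w_j\,d\rho)^2}{\int w_j\,d\mu+m^{-2}}.$$
Since $\widehat R\le\|y\|^2/n+1$ is uniformly integrable, $\mathbb E\widehat R\to1/\Phi_m$. Moreover,
$$\int h^2d\mu-\Phi_m=\min_{c\in\mathbb R^m}\sum_j\Big[\int w_j(h-c_j)^2d\mu+\frac{c_j^2}{m^2}\Big].$$
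This tends to zero as $m\to\infty$. Indeed, approximate $h$ in $L^2(\mu)$ by a bounded continuous function, take its values at the window centers as the $c_j$, and use Lemma 4(i). Now let $n\to\infty$ and then $m\to\infty$ in Theorem 1. ∎

For $\Sigma=I$ and fixed $\|\beta\|$, the formula gives $P(x)=\sigma^2+\|\beta\|^2x/\gamma$. This recovers the optimal ridge risk of [6, 7].

## 6. Proof of Theorem 3

In this section $C$ and $C_0$ are absolute constants. We first choose a large integer $r$, and then a small $\delta>0$ depending on $r$.

Take integers $q\ge3$ and $d\ge1$ with
$$dq^2\log^2q\le\delta n .$$
Let $p=qd$ and $\sigma=1$. Let $\Sigma$ be diagonal, with eigenvalues $t_j=1+j/q$ for $1\le j\le q$, each of multiplicity $d$. Call these eigenspaces *clusters*, and let $\Pi_j$ project onto the $j$th. Let $\widehat\Pi_j$ project onto the eigenvectors of $S$ with the same ranks.

### 6.1 The clusters can be located

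We claim that
$$\mathbb E\|\widehat\Pi_j-\Pi_j\|_F^2\le C\sqrt\delta\,d. \tag{14}$$
The proof is a relative perturbation argument, as in [17]. Put
$$W=(|\Sigma-t_j|+1/q)^{-1/2},\qquad E=W(S-\Sigma)W .$$
Then $\|W\|^2=q$ and $\operatorname{tr}W^2\le Cdq\log q$. Gaussian fourth moments give
$$\mathbb E\|E\|_F^2\le C(\operatorname{tr}W^2)^2/n\le C\delta d .$$
A Gaussian sample covariance matrix with mean $\Gamma_0$ has expected operator-norm error at most $C(\sqrt{\|\Gamma_0\|\operatorname{tr}\Gamma_0/n}+\operatorname{tr}\Gamma_0/n)$ [16]. Taking $\Gamma_0=W\Sigma W$ gives $\mathbb E\|E\|\le C\sqrt\delta$.

On the circle $|z-t_j|=1/(2q)$, we have $\|(W(\Sigma-z)W)^{-1}\|\le4$. Suppose $\|E\|\le1/8$. Then no eigenvalue crosses the circle along the segment from $\Sigma$ to $S$, and on the circle
$$\|(S-z)^{-1}-(\Sigma-z)^{-1}\|_F\le32q\|E\|_F .$$
Contour integration gives $\|\widehat\Pi_j-\Pi_j\|_F\le C\|E\|_F$. The complementary event has probability at most $C\sqrt\delta$, and always $\|\widehat\Pi_j-\Pi_j\|_F^2\le2d$. This proves (14).

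### 6.2 An invariant competitor

Fix a set $\mathcal A$ of clusters. Give $\beta$ independent symmetric coordinates $\pm\sqrt{r/n}$ on these clusters, and zero coordinates elsewhere. For small $\delta$, all these instances lie in $\Theta_n$.

Least squares equals $\beta+\xi$, where $\xi\mid X\sim N(0,(nS)^{-1})$. Let $\widehat\Pi=\sum_{j\in\mathcal A}\widehat\Pi_j$. The estimator $\widehat\Pi(\beta+\xi)$ defines a rotation-invariant learner. Since $p/n$ is small, $\mathbb E\|S^{-1}\|\le C$. Averaging over the signs and using (14),
$$\mathbb E\|\widehat\Pi\xi\|^2\le C\frac{|\mathcal A|d}n,\qquad \mathbb E\|(I-\widehat\Pi)\beta\|^2\le Cr\sqrt\delta\,\frac{|\mathcal A|d}n. \tag{15}$$
Take $\delta\le r^{-2}$. Then
$$\mathbb E_\beta R_n^*(\theta)\le1+C_0|\mathcal A|d/n. \tag{16}$$

### 6.3 Part (a)

Take $d=1$ and $q$ maximal, so that $p=q$ has order $\sqrt n/\log n$. Put each cluster in $\mathcal A$ independently with probability $\pi_0=e^{-2r}/2$.

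Project an arbitrary predictor onto the linear functions in $L^2(N(0,\Sigma))$. This does not increase its risk. As $\Sigma\succeq I$, its average excess risk is at least the Bayes risk for estimating $\beta$ in squared error.

To bound the Bayes risk of $\beta_j$, reveal all other coordinates and the sign that $\beta_j$ would have if nonzero. What remains is an observation from $N(0,1)$ or $N(\mu_j,1)$, the latter with prior probability $\pi_0$. Here $\mu_j^2=r\|X_{\cdot j}\|^2/n$.

By Markov's inequality, $\mu_j^2\le4r$ with probability at least $1/2$. Under the alternative, the log-likelihood ratio is then at most $2r$ with probability at least $1/2$. On these events, the posterior probability $\pi_j$ of the alternative is at most $1/2$. Hence
$$\mathbb E\,\pi_j(1-\pi_j)=\pi_0\,\mathbb E_{\rm alt}(1-\pi_j)\ge\pi_0/8 .$$

Every learner therefore has average excess risk at least $r\pi_0p/(8n)$. By (16), the benchmark has average excess risk at most $C_0\pi_0p/n$. Choose $r\ge16C_0$. Some instance then has regret at least $C_0\pi_0p/n$, which has order $1/(\sqrt n\log n)$. ∎

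### 6.4 Part (b)

Use $Q=2(T+1)$ consecutive blocks of $r+1$ clusters each, so that $q=Q(r+1)$. Take $d$ maximal. Let $\mathcal A$ contain the first cluster of each block.

Whatever its weights and positive penalties, a $T$-round estimator equals $\Psi(S)(\beta+\xi)$ for a rational function $\Psi$ of degree at most $T+1$. This function is continuous on $[0,\infty)$ and vanishes at zero. So $\Psi-1/2$ has at most $Q/2$ zeros. It has constant sign on the sample eigenvalues of all but at most $Q/2$ blocks.

In the eigenbasis of $S$, the triangle inequality and $(x-y)_+^2\ge x^2/2-y^2$, valid for $x,y\ge0$, give
$$\big(\Psi_k(\beta_k+\xi_k)-\beta_k\big)^2\ge
\begin{cases}\beta_k^2/8-\xi_k^2/4,&\Psi_k\le1/2,\\ \xi_k^2/8-9\beta_k^2/4,&\Psi_k\ge1/2.\end{cases}$$

Call a block *good* if both of the following are at least $rd/(4n)$:

- $\|\widehat\Pi_j\beta\|^2$, for its first cluster $j$;
- $\sum_l\|\widehat\Pi_l\xi\|^2$, summed over its other $r$ clusters.

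We have $\|\Pi_j\beta\|^2=rd/n$, and (14) gives $\mathbb E\|(\widehat\Pi_j-\Pi_j)\beta\|^2\le C\sqrt\delta\,rd/n$. The second quantity is at least a chi-square variable with $rd$ degrees of freedom divided by $n\|S\|$. Also $\|S\|\le3$ with probability tending to one. So, for large $r$ and small $\delta$, each block is good with probability at least $0.9$.

Consider a good block on which $\Psi-1/2$ has constant sign. If the sign is negative, apply the first case above to its first cluster. If it is positive, apply the second case to its other clusters. Simultaneously for all $\Psi$, the squared error is at least
$$\big(\#\{\text{good blocks}\}-Q/2\big)\frac{rd}{32n}-\frac14\|\widehat\Pi\xi\|^2-\frac94\|(I-\widehat\Pi)\beta\|^2 .$$
By (15), the expectation of this bound is at least $(r/80-C)Qd/n$.

Since $\Sigma\succeq I$, this also bounds the excess prediction risk from below. Choose $r$ large and subtract (16). Some choice of signs has regret at least $Qd/n$, even for the best data-dependent $\Psi$. Finally, $Qd/n\ge c/(T\log^2T)$. ∎
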